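\documentclass[reqno, oneside, 12pt]{amsart}

\usepackage[letterpaper]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\def\Z{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\numberwithin{equation}{section}

\title{Symmetric Boolean functions modulo composite numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $m$ be divisible by two distinct primes $p$ and $q$. Sun, Sun, Wang, Wu, Xia, and Zheng proved that a non-constant symmetric Boolean function of $n$ variables has degree at least $n/\big(2+\frac1{p-1}+\frac1{q-1}\big)$ as a polynomial modulo $m$, and left open whether this can be raised to $n/2-o(n)$. We prove that it can; the constant $1/2$ is optimal for every squarefree $m$. More precisely, we show that the degrees modulo $p$ and modulo $q$ have sum at least $n-O(n/\sqrt{\log n})$, and that the same is true modulo prime powers for functions of bounded range. We also show that the degree modulo $m$ exceeds $n/2$ for every $n$ when $m$ is not squarefree.
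\end{abstract}

\maketitle

\section{Introduction}
For a function $f:\{0,1,\dots,n\}\to\Z$, write $\Delta f(t):=f(t+1)-f(t)$. Newton's interpolation formula reads
\begin{gather}\label{eq:newton}
f(t)=\sum_{i=0}^n\Delta^if(0)\binom ti,\qquad 0\leq t\leq n.
\end{gather}
If $f$ is not constant modulo $m$, then its \emph{degree modulo $m$} is
\begin{gather*}
\deg_m(f):=\max\{i:\ \Delta^if(0)\not\equiv0\pmod m\}.
\end{gather*}
We call $f$ \emph{Boolean} if its values lie in $\{0,1\}$. The symmetric Boolean functions on $\{0,1\}^n$ are the functions $f(x_1+\dots+x_n)$ with $f$ Boolean. By \eqref{eq:newton}, the multilinear polynomial which represents such a function is $\sum\Delta^if(0)\,e_i(x_1,\dots,x_n)$, where $e_i$ is the $i$-th elementary symmetric polynomial. So $\deg_m(f)$ is the least degree of a polynomial over $\Z/m\Z$ which agrees with the function at every point of $\{0,1\}^n$.

Over the integers, a non-constant Boolean $f$ has degree $n-o(n)$. This is a theorem of von zur Gathen and Roche \cite{vzGR}; see \cite{SW} for recent work on the error term and \cite{CST} for functions with more values. The situation modulo a prime is very different, since the indicator function of the multiples of $p$ has degree at most $p-1$ modulo $p$. However, a function cannot be simple in two characteristics at once. Gopalan, Lovett, and Shpilka \cite{GLS} proved a result of this kind for arbitrary Boolean functions, which applies when one of the degrees is at most logarithmic.

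In the symmetric case one can ask for the exact rate of growth of
\begin{gather*}
D_m(n):=\min\{\deg_m(f):\ f:\{0,\dots,n\}\to\{0,1\}\ \text{is not constant}\}.
\end{gather*}
Suppose that $m$ is divisible by distinct primes $p$ and $q$. Li and Sun \cite{LS} gave a lower bound which is linear in $n$. To our knowledge the best previous result is that of Sun, Sun, Wang, Wu, Xia, and Zheng \cite{SSWWXZ}, who proved that
\begin{gather}\label{eq:old}
D_m(n)\geq\frac{n}{2+\frac1{p-1}+\frac1{q-1}}.
\end{gather}
They also showed that the constant in \eqref{eq:old} cannot in general be replaced by one larger than $1/2$, and left open whether $1/2$ is correct. For $m=6$ the gap is between $2/7$ and $1/2$.

In this paper we close the gap. The main result is a lower bound for the sum of two degrees, which we state for prime power moduli and for functions which need not be Boolean.

\begin{theorem}\label{thm:main}
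Let $p$ and $q$ be distinct primes, and let $k$, $\ell$, and $c$ be positive integers with $c<\min\{p^k,q^\ell\}$. If $n\geq2$ and $f:\{0,\dots,n\}\to\{0,\dots,c\}$ is not constant, then
\begin{gather}\label{eq:main}
\deg_{p^k}(f)+\deg_{q^\ell}(f)\geq n-\frac{(kp+\ell q)\,n}{\sqrt{\log_{c+1}n}}.
\end{gather}
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item For Boolean $f$ the theorem gives
\begin{gather}\label{eq:boolean}
\deg_p(f)+\deg_q(f)\geq n-\frac{(p+q)\,n}{\sqrt{\log_2n}}.
\end{gather}
\item The main term is sharp. For the indicator function of the multiples of $p$, the left side of \eqref{eq:boolean} is at most $n+p-1$.
\item The bound on $c$ cannot be relaxed. If $f$ is $p^k$ times the indicator function of the multiples of $q$, then $f$ vanishes modulo $p^k$ and its degree modulo $q^\ell$ is bounded independently of $n$.
\end{enumerate}
\end{remarks}

Our second result has no error term. It restricts the pairs $(m,n)$ for which the degree can be as small as $n/2$.

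\begin{theorem}\label{thm:half}
Let $m$ have at least two distinct prime factors, and let $f:\{0,\dots,n\}\to\{0,1\}$ be non-constant. Suppose that $d:=\deg_m(f)$ satisfies $d\leq n/2$. Then $m$ is squarefree, and every prime $p\mid m$ has a power $P$ with
\begin{gather}\label{eq:window}
n-d+2\leq P\leq\frac{p}{p-1}\,d.
\end{gather}
\end{theorem}

Theorem~\ref{thm:main} answers the question left open in \cite{SSWWXZ}.

\begin{corollary}\label{cor:asymptotic}
If $m$ is divisible by distinct primes $p$ and $q$, then for $n\geq2$ we have
\begin{gather}\label{eq:Dlower}
D_m(n)\geq\frac n2-\frac{(p+q)\,n}{2\sqrt{\log_2n}}.
\end{gather}
If in addition $m$ is squarefree, then
\begin{gather*}
\liminf_{n\to\infty}\frac{D_m(n)}n=\frac12.
\end{gather*}
\end{corollary}

The error term in \eqref{eq:Dlower} is small only when $n$ is very large. From Theorem~\ref{thm:half} we obtain an improvement of \eqref{eq:old} which holds for all $n$.

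\begin{corollary}\label{cor:alln}
Let $m$ have at least two distinct prime factors, the largest of which is $q$. Then for all $n\geq1$ we have
\begin{gather*}
D_m(n)>\begin{cases}
\dfrac{q-1}{2q-1}\,n,&\text{if $m$ is squarefree};\\[2ex]
\dfrac n2,&\text{otherwise}.
\end{cases}
\end{gather*}
\end{corollary}

\begin{remark}
For example, $D_6(n)>2n/5$ and $D_{12}(n)>n/2$. In both cases \eqref{eq:old} gives $2n/7$.
\end{remark}

Functions of degree close to $n/2$ arise from prime powers which are close to each other. To illustrate this with $2^3$ and $3^2$, let $n=14$ and let $f$ be the indicator function of $t=7$. Then $\Delta^if(0)=\pm\binom i7$, from which we find that $\deg_2(f)=7$ and $\deg_3(f)=8$. There is no power of $2$ between $9$ and $14$, so Theorem~\ref{thm:half} shows that $D_6(14)=8$. In the same way the pair $2^8$, $3^5$ leads to the indicator function of $t=242$ on $\{0,\dots,484\}$, which has degree $255$ modulo $6$.

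As in \cite{SSWWXZ}, we use Newton expansions together with the periodicity theorem of Fine and Wilf \cite{FW}. The bound \eqref{eq:old} comes from applying that theorem to two periods of $f$, a power of $p$ and a power of $q$. A constant factor is lost because the degrees must be rounded up to these powers. To avoid the loss we work with powers $P$ and $Q$ which are much smaller than $n$. These need not be periods, but $f$ satisfies a short recurrence of step $P$ modulo $p^k$ and a short recurrence of step $Q$ modulo $q^\ell$. In Section~\ref{sec:main} we show that, if the sum of the degrees is too small, then the two recurrences together determine $f$ from its values on a small two-dimensional grid. Two translates of $f$ must agree on this grid, and this forces $f$ to have a short period. Deducing periodicity in this way from a repeated pattern is an idea which goes back to Morse and Hedlund \cite{MH}; two-dimensional versions appear in work on Nivat's conjecture, such as \cite{CK}. Theorem~\ref{thm:half} is proved in Section~\ref{sec:half}, and Section~\ref{sec:questions} lists some questions which remain open.

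\section{Preliminaries}\label{sec:prelim}
Let $E$ be the shift operator $Eh(t):=h(t+1)$, so that $\Delta=E-1$. A polynomial $h$ is \emph{integer-valued} if $h(\Z)\subseteq\Z$. If such a polynomial has degree at most $d$, then for all integers $s$ and $t$ we have
\begin{gather}\label{eq:newton_shift}
h(s+t)=\sum_{i=0}^d\Delta^ih(s)\binom ti.
\end{gather}
If $\deg_m(f)=d$, then truncating \eqref{eq:newton} gives an integer-valued polynomial $h$ of degree $d$ with
\begin{gather}\label{eq:truncate}
f(t)\equiv h(t)\pmod m,\qquad 0\leq t\leq n.
\end{gather}
The following properties of these polynomials are standard.

\begin{proposition}\label{prop:basic}
Let $h$ be an integer-valued polynomial of degree at most $d$, let $p$ be prime, and let $k\geq1$.
\begin{enumerate}
\item If $h$ vanishes modulo $m$ at $d+1$ consecutive integers, then it vanishes modulo $m$ on $\Z$.
\item The reduction of $h$ modulo $p^k$ is periodic, and its least period is a power of $p$.
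\item If $P\geq1$ is a power of $p$ and $a=\lfloor d/P\rfloor+k$, then for all $t\in\Z$ we have
\begin{gather}\label{eq:recurrence}
\sum_{i=0}^a(-1)^{a-i}\binom ai h(t+iP)\equiv0\pmod{p^k}.
\end{gather}
\end{enumerate}
\end{proposition}

\begin{proof}
If $h$ vanishes modulo $m$ at $s,\dots,s+d$, then so do the coefficients $\Delta^ih(s)$ in \eqref{eq:newton_shift}. This proves (1).

For large $r$ we have $\binom{p^r}i\equiv0\pmod{p^k}$ when $1\leq i\leq d$. Taking $t=p^r$ in \eqref{eq:newton_shift} shows that $p^r$ is a period, and the least period divides it. This proves (2).

For (3), write $E^P-1=\Delta^P+pR$ with $R\in\Z[E]$. Then
\begin{gather*}
(E^P-1)^a\equiv\sum_{j=0}^{k-1}\binom aj p^jR^j\Delta^{P(a-j)}\pmod{p^k\Z[E]}.
\end{gather*}
When $j\leq k-1$ we have $P(a-j)\geq P(\lfloor d/P\rfloor+1)>d$, so each term on the right annihilates $h$.
\end{proof}

We say that a function $g$ on $\{0,\dots,M\}$ has \emph{period} $P$ if $g(t+P)=g(t)$ for $0\leq t\leq M-P$. We need the coprime case of the theorem of Fine and Wilf \cite{FW}.

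\begin{proposition}\label{prop:FW}
Let $P$ and $Q$ be coprime positive integers. If $M\geq P+Q-2$, then every function on $\{0,\dots,M\}$ with periods $P$ and $Q$ is constant.
\end{proposition}

\section{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:asymptotic}}\label{sec:main}
Let $p$, $q$, $k$, $\ell$, and $c$ be as in Theorem~\ref{thm:main}. Given integers $d_1,d_2\geq0$, a power $P\geq1$ of $p$, and a power $Q\geq1$ of $q$, we set
\begin{gather}\label{eq:ab}
a:=\lfloor d_1/P\rfloor+k,\qquad b:=\lfloor d_2/Q\rfloor+\ell,
\end{gather}
so that
\begin{gather}\label{eq:aP}
d_1<aP\leq d_1+kP,\qquad d_2<bQ\leq d_2+\ell Q.
\end{gather}
The grid mentioned in the introduction is
\begin{gather*}
S:=\{iP+jQ:\ 0\leq i<a,\ \ 0\leq j<b\}.
\end{gather*}
Our first step is a version of the Fine--Wilf theorem in which the two periods are replaced by recurrences modulo different primes.

\begin{proposition}\label{prop:grid}
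Suppose that $N\geq aP+bQ-2$. Let $u:\{0,\dots,N\}\to\{-c,\dots,c\}$ be congruent modulo $p^k$ to an integer-valued polynomial of degree at most $d_1$, and congruent modulo $q^\ell$ to an integer-valued polynomial of degree at most $d_2$. If $u$ vanishes on $S$, then $u$ is identically zero.
\end{proposition}

\begin{proof}
Let $M:=N-(a-1)P-(b-1)Q$. Then $M\geq P+Q-2$, and for $0\leq t\leq M$ the translate $t+S$ lies in $\{0,\dots,N\}$. For such $t$ define
\begin{gather*}
g(t):=\begin{cases}1,&\text{if $u$ vanishes on $t+S$};\\0,&\text{otherwise}.\end{cases}
\end{gather*}

We claim that $g$ has period $P$. Suppose that $0\leq t\leq M-P$. For $0\leq j<b$ and $0\leq i\leq a$ the point $t+iP+jQ$ lies in $\{0,\dots,N\}$, so \eqref{eq:recurrence} gives
\begin{gather}\label{eq:row}
\sum_{i=0}^a(-1)^{a-i}\binom ai u(t+iP+jQ)\equiv0\pmod{p^k},\qquad 0\leq j<b.
\end{gather}
If $g(t)=1$, then the terms of \eqref{eq:row} with $i<a$ vanish, and therefore $p^k$ divides $u(t+aP+jQ)$. Since $|u|\leq c<p^k$, this value is zero. As this holds for each $j$, we have $g(t+P)=1$. Conversely, if $g(t+P)=1$, then the terms with $i>0$ vanish. The same reasoning gives $u(t+jQ)=0$ for each $j$, and so $g(t)=1$. This proves the claim.

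By the same argument modulo $q^\ell$, the function $g$ has period $Q$. Since $g(0)=1$, Proposition~\ref{prop:FW} shows that $g(t)=1$ for all $t$. In other words, $u$ vanishes on
\begin{gather*}
\{0,1,\dots,M\}+\{0,P,\dots,(a-1)P\}+\{0,Q,\dots,(b-1)Q\}.
\end{gather*}
We have $M+1\geq P+Q-1\geq\max\{P,Q\}$, so this set is all of $\{0,\dots,N\}$.
\end{proof}

We now apply Proposition~\ref{prop:grid} to the difference of two translates of $f$.

\begin{proposition}\label{prop:explicit}
Let $f:\{0,\dots,n\}\to\{0,\dots,c\}$ be non-constant, and let $d_1=\deg_{p^k}(f)$ and $d_2=\deg_{q^\ell}(f)$. Then for every choice of $P$ and $Q$ we have
\begin{gather*}
n\leq aP+bQ+(c+1)^{ab}-3,
\end{gather*}
where $a$ and $b$ are given by \eqref{eq:ab}.
\end{proposition}

\begin{proof}
Let $K:=(c+1)^{ab}$ and $N:=n-K$, and suppose to the contrary that $N\geq aP+bQ-2$. As in \eqref{eq:truncate}, let $h_1$ and $h_2$ be integer-valued polynomials of degrees $d_1$ and $d_2$ which agree with $f$ modulo $p^k$ and modulo $q^\ell$, respectively.

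For $0\leq s\leq K$ the function $t\mapsto f(t+s)$ is defined on $\{0,\dots,N\}$, which contains $S$. There are $K+1$ values of $s$, and there are at most $K$ functions from $S$ to $\{0,\dots,c\}$. So there exist $0\leq s<s'\leq K$ for which
\begin{gather*}
u(t):=f(t+s')-f(t+s),\qquad 0\leq t\leq N,
\end{gather*}
vanishes on $S$. We have $|u|\leq c$ and
\begin{gather}\label{eq:u}
\begin{aligned}
u(t)&\equiv h_1(t+s')-h_1(t+s)\pmod{p^k},\\
u(t)&\equiv h_2(t+s')-h_2(t+s)\pmod{q^\ell}.
\end{aligned}
\end{gather}
Proposition~\ref{prop:grid} therefore shows that $u$ is identically zero.

Let $T:=s'-s$. From \eqref{eq:aP} we have $N\geq d_1+d_2$. It follows from \eqref{eq:u} and Proposition~\ref{prop:basic}(1) that $T$ is a period on $\Z$ both of $h_1$ modulo $p^k$ and of $h_2$ modulo $q^\ell$. Let $T_1$ and $T_2$ be the respective least periods. Both divide $T$. By Proposition~\ref{prop:basic}(2), $T_1$ is a power of $p$ and $T_2$ is a power of $q$. Hence they are coprime, and
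\begin{gather*}
T_1+T_2-2<T_1T_2\leq T\leq K\leq n.
\end{gather*}
A value of $f$ is determined by its residue modulo $p^k$, and also by its residue modulo $q^\ell$. So $f$ has periods $T_1$ and $T_2$, and Proposition~\ref{prop:FW} shows that $f$ is constant. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d_1=\deg_{p^k}(f)$ and $d_2=\deg_{q^\ell}(f)$, and set
\begin{gather*}
L:=\log_{c+1}n,\qquad x:=\frac n{\sqrt{2L}}.
\end{gather*}
Since $0<L\leq n$ and $n\geq2$, we have $x\geq1$. So we may choose the powers $P$ and $Q$ with
\begin{gather*}
x\leq P<px,\qquad x\leq Q<qx.
\end{gather*}
With $a$ and $b$ as in \eqref{eq:ab}, we claim that
\begin{gather}\label{eq:claim}
aP+bQ\geq n-\sqrt n.
\end{gather}
This is clear if $aP+bQ>n$. If $aP+bQ\leq n$, then
\begin{gather*}
ab=\frac{(aP)(bQ)}{PQ}\leq\frac{n^2}{4x^2}=\frac L2.
\end{gather*}
Thus $(c+1)^{ab}\leq\sqrt n$, and \eqref{eq:claim} follows from Proposition~\ref{prop:explicit}.

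From \eqref{eq:aP}, \eqref{eq:claim}, and the inequality $\sqrt n\leq n/\sqrt L$ we obtain
\begin{gather*}
d_1+d_2\geq n-\sqrt n-kP-\ell Q\geq n-\left(1+\frac{kp+\ell q}{\sqrt2}\right)\frac n{\sqrt L}.
\end{gather*}
Since $kp+\ell q\geq5$, the quantity in parentheses is at most $kp+\ell q$. This gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asymptotic}]
We have $\deg_m(f)\geq\max\{\deg_p(f),\deg_q(f)\}$, so \eqref{eq:Dlower} follows from \eqref{eq:boolean}.

Now let $m$ be squarefree. The matching upper bound comes from nearby prime powers, as in \cite{SSWWXZ}; we include the argument for completeness. Let $0<\eta<1/2$. By Dirichlet's theorem on simultaneous approximation, there are arbitrarily large integers $y$ such that, for every prime $p\mid m$, the number $y/\log p$ is within $\eta$ of a positive integer $\alpha_p$. Let $P_p:=p^{\alpha_p}$, and let $P_0$ be the least of these powers. Then $P_0\to\infty$ with $y$, and
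\begin{gather*}
P_0\leq P_p\leq m^{2\eta}P_0\qquad\text{for all $p\mid m$}.
\end{gather*}
Let $n=2P_0-2$ and let $f$ be the indicator function of $t=P_0-1$. Then $f$ has period $P_p$ for each $p\mid m$. Since $\Delta^{P_p}\equiv E^{P_p}-1\pmod p$, it follows that $\deg_p(f)<P_p$. As $m$ is squarefree, we conclude that
\begin{gather*}
D_m(n)\leq\deg_m(f)=\max_{p\mid m}\,\deg_p(f)<m^{2\eta}\left(\frac n2+1\right).
\end{gather*}
Letting $y\to\infty$ and then $\eta\to0$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:half} and Corollary~\ref{cor:alln}}\label{sec:half}
When the degree is at most $n/2$, the function $f$ extends to a periodic Boolean function on $\Z$. We first bound the period of such a function in terms of its degree. The assertion modulo $p$ below is the estimate which underlies \eqref{eq:old}; we also need its analogue modulo $p^2$.

\begin{proposition}\label{prop:period}
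Suppose that $u:\Z\to\{0,1\}$ has least period $P>1$, where $P$ is a power of the prime $p$, and let $\phi:=P-P/p$. Then $\Delta^\phi u$ is not identically zero modulo $p$, and $\Delta^{2\phi}u$ is not identically zero modulo $p^2$.
\end{proposition}

\begin{proof}
Let
\begin{gather*}
\Phi:=\sum_{i=0}^{p-1}E^{iP/p}.
\end{gather*}
Since $P/p$ is not a period, there is a $t$ with $u(t)\neq u(t+P/p)$. For this $t$ we have $0<\Phi u(t)<p$. Thus $\Phi u$ is not identically zero modulo $p$.

Modulo $p$ we have $\Delta^\phi\equiv(E^{P/p}-1)^{p-1}\equiv\Phi$, which proves the first assertion. It also allows us to write $\Delta^\phi=\Phi-pW$ with $W\in\Z[E]$, and setting $E=1$ shows that $W(1)=1$. On functions of period $P$ we have $\Phi^2=p\Phi$, so
\begin{gather}\label{eq:square}
\Delta^{2\phi}u\equiv p(1-2W)\Phi u\pmod{p^2}.
\end{gather}
The operator $1-2W$ lies in $-1+\Delta\Z[E]$, and $\Delta$ is nilpotent on the space of functions $\Z\to\Z/p\Z$ of period $P$. Hence $1-2W$ is invertible on this space, and the second assertion follows from \eqref{eq:square}.
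\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Let $h$ be the polynomial in \eqref{eq:truncate}; its degree $d$ is positive since $f$ is not constant. The integer-valued polynomial $h^2-h$ has degree $2d\leq n$ and vanishes modulo $m$ on $\{0,\dots,n\}$. By Proposition~\ref{prop:basic}(1) we have
\begin{gather}\label{eq:idempotent}
h(t)\big(h(t)-1\big)\equiv0\pmod m\qquad\text{for all $t\in\Z$}.
\end{gather}

Fix a prime $p\mid m$, and let $p^k$ be the exact power of $p$ dividing $m$. By \eqref{eq:idempotent} there is a function $u:\Z\to\{0,1\}$ with $h\equiv u\pmod{p^k}$. It extends $f$, so it is not constant, and by Proposition~\ref{prop:basic}(2) its least period $P>1$ is a power of $p$. Since $\Delta^ih=0$ for $i>d$, Proposition~\ref{prop:period} gives
\begin{gather}\label{eq:dP}
d\geq\begin{cases}P-P/p,&\text{if $k=1$};\\2(P-P/p),&\text{if $k\geq2$}.\end{cases}
\end{gather}
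In particular the upper bound in \eqref{eq:window} holds.

For the lower bound, let $q\neq p$ be another prime dividing $m$. Since $f$ has period $P$, the polynomial $h(t+P)-h(t)$ vanishes modulo $q$ for $0\leq t\leq n-P$. It has degree $d-1$. If $n-P+1\geq d$, then Proposition~\ref{prop:basic}(1) shows that $P$ is a period of $h$ modulo $q$. The least period is a power of $q$, so it must be $1$. This is impossible since $f$ is not constant. Therefore $n-P+1\leq d-1$, which is the lower bound in \eqref{eq:window}.

Finally, this lower bound and the hypothesis $d\leq n/2$ give $P\geq d+2$. If $k\geq2$, then \eqref{eq:dP} would give $P\leq d$. So $k=1$, and since $p$ was arbitrary, $m$ is squarefree.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alln}]
Let $d=D_m(n)$. Both bounds hold if $d>n/2$. If $d\leq n/2$, then Theorem~\ref{thm:half} shows that $m$ is squarefree, and \eqref{eq:window} for the prime $q$ gives
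\begin{gather*}
n+2\leq d+\frac q{q-1}\,d=\frac{2q-1}{q-1}\,d.\qedhere
\end{gather*}
\end{proof}

\section{Possible generalizations}\label{sec:questions}
The size of the error term in Theorem~\ref{thm:main} is dictated by the pigeonhole step in Proposition~\ref{prop:explicit}, which requires the grid $S$ to have $O(\log n)$ points. We do not know whether $\deg_p(f)+\deg_q(f)\geq n-O(1)$ for every non-constant Boolean $f$.

If $m$ has at least two distinct prime factors and is not squarefree, then Corollary~\ref{cor:alln} shows that $\liminf D_m(n)/n\geq1/2$. The construction in the proof of Corollary~\ref{cor:asymptotic} does not apply to such $m$, and we have not determined the value of this limit.

Finally, it is asked in \cite{SSWWXZ} whether the degree over $\Z$ of an arbitrary Boolean function is bounded by a polynomial in its degree modulo $m$, whenever $m$ is not a prime power. Our argument depends on symmetry, and it leaves this question open.

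\end{document}
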